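\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator{\rt}{rt}
\newcommand{\A}{\mathscr{A}}
\newcommand{\AFB}{\mathscr{A}^{\mathrm{FB}}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\CP}{\mathfrak{C}_{\mathrm{P}}}
\newcommand{\CS}{\mathfrak{C}_{\mathrm{SC}}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cerny}{\v{C}ern\'{y}}

\title{Tight reset bounds for strongly connected partial DFAs\\ and finite prefix codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
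\maketitle

\begin{abstract}
We show that every strongly connected partial DFA can be turned into a strongly connected complete DFA on the same states, preserving the minimal non-zero rank and without decreasing the reset threshold. Hence, for every $n$, the largest reset thresholds of strongly connected $n$-state partial and complete DFAs are equal. This removes the error term from a theorem of Berlinkov, Ferens, Ryzhikov, and Szyku{\l}a, who conjectured it to be unnecessary. We then prove that the largest reset threshold of an $n$-state literal automaton of a finite prefix code is
\[ n\log_2 n-n\log_2\log_2 n+\OO(n). \]
The previous bounds were $2n-\OO(1)$ from below and $\OO(n\log^3 n)$ from above. Our lower bound holds for binary maximal codes, so it disproves the linear bound conjectured by Biskup and Plandowski for Huffman codes.
\end{abstract}

\section{Introduction}

A reset word removes all uncertainty about the current state of a finite automaton. In the decoder of a variable-length code, for instance, it marks a point from which decoding is correct again after an error. The central question of the area is how large the \emph{reset threshold}, the length of a shortest reset word, can be; see the surveys \cite{Szykula26,Volkov22}.

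This paper concerns strongly connected partial DFAs. Here a word is reset if it is defined on at least one state and sends all the states on which it is defined to the same state. Berlinkov, Ferens, Ryzhikov, and Szyku{\l}a \cite{BFRS} bounded the reset threshold of these automata in terms of the corresponding quantity for complete DFAs, and gave a much smaller bound for decoders of finite prefix codes. We replace both results with tight ones.

\subsection{Partial and complete automata}

Let $\CC(n)$ be the largest reset threshold of a synchronizing complete DFA with $n$ states. The \Cerny{} conjecture says that the lower bound $\CC(n)\ge(n-1)^2$ from \cite{Cerny} is exact, while the best upper bound is cubic \cite{Shitov}. Define $\CS(n)$ and $\CP(n)$ in the same way for strongly connected complete DFAs and for strongly connected partial DFAs, respectively.

By \cite[Theorem~3.16]{BFRS}, if $\CC(n)\le n^k$ for all $n$, where $2\le k\le3$, then
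\[ \CP(n)\le\CC(n)+\OO(n^{2-2/k}). \]
Thus the \Cerny{} conjecture was known to carry over to partial DFAs only up to a linear error. It is conjectured in \cite{BFRS} that the error term is not needed and that $\CP(n)=\CC(n)$.

The error comes from a trade-off between two ways of completing an automaton. The \emph{fixing automaton} of \cite{BFRS} replaces undefined transitions with loops. Its reset words translate back with no loss in length, but it may have none. The \emph{collecting automaton} is synchronizing whenever the original is, but its reset words become longer when translated back.

\subsection{Finite prefix codes}

The \emph{literal automaton} of a finite prefix code is the tree of the code with all leaves identified with the root. It is a strongly connected partial DFA, and it is complete exactly when the code is maximal. Let $\LL(n)$ be the largest reset threshold of a synchronizing literal automaton with $n$ states, over any alphabet.

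Biskup and Plandowski \cite{BP} found binary maximal codes with reset threshold $2n-5$ for even $n$ and $2n-7$ for odd $n$, and conjectured a linear upper bound (see also \cite{BS,VolkovList}). Berlinkov and Szyku{\l}a \cite{BS} proved the bound $\OO(n\log^3n)$ for maximal codes. It was extended to all finite prefix codes in \cite[Corollary~3.19]{BFRS}, and it becomes $\OO(n\log^2n)$ under the \Cerny{} conjecture. Recently, Chadha \cite{Chadha} obtained the bound $(H-1)(4H-5)$ for maximal codes whose longest word has length $H\ge2$. This is the right order in terms of $H$, but $H$ can be as large as $n$.

\subsection{Results and organization of the paper}

We first introduce the \emph{fallback automaton}, a completion that has the advantages of both earlier ones (Theorem~\ref{thm:fallback}). It gives
\[ \CP(n)=\CS(n)\le\CC(n)\qquad\text{for all }n \]
(Corollary~\ref{cor:cerny}). So every general upper bound for complete DFAs holds unchanged for strongly connected partial DFAs, and the \Cerny{} conjectures for the two models are equivalent. What remains of the equality $\CP(n)=\CC(n)$ is a question about complete DFAs only, namely whether $\CC(n)$ is attained by a strongly connected one. This follows from the \Cerny{} conjecture. We prove it unconditionally for infinitely many $n$, though not for all $n$ (Proposition~\ref{pro:formula}).

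Our second result is that
\[ \LL(n)=n\log_2n-n\log_2\log_2n+\OO(n) \]
(Theorem~\ref{thm:tight}). Like the earlier proofs, ours starts with a word of logarithmic rank $r$. Those proofs continue with $\OO(r^3)$ words of linear length. We show in Section~\ref{sec:extension} that $r-1$ such words suffice, because very short words already generate a transitive group on a small set of states. This settles the upper bound for maximal codes (Section~\ref{sec:maximal}). For the other codes, we sharpen the small-rank theorem of \cite{BFRS} (Section~\ref{sec:rank}) and use a decomposition of the code (Section~\ref{sec:general}). The matching lower bound, in Section~\ref{sec:lower}, comes from cutting off the only infinite branch of a bifix code.

\section{Preliminaries}

A \emph{partial DFA} is a triple $\A=(Q,\Sigma,\delta)$ with finite non-empty sets $Q$ of states and $\Sigma$ of letters, and a partial function $\delta\colon Q\times\Sigma\rightharpoonup Q$. It is \emph{complete} if $\delta$ is total. We put $n=|Q|$. The state reached from $q$ by reading a word $w$, if there is one, is written $q\cdot w$. For $S\subseteq Q$, the set $S\cdot w$ consists of those $q\cdot w$ with $q\in S$ that are defined. Juxtaposition of words always means concatenation. The DFA is \emph{strongly connected} if each state can be mapped to each other state.

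The \emph{rank} of $w$ is $|Q\cdot w|$. A word is \emph{non-mortal} if its rank is positive and \emph{reset} if its rank is~$1$. A DFA with a reset word is \emph{synchronizing}. We write $\rt(\A,s)$ for the least length of a non-mortal word of rank at most $s$, and $\rt(\A)=\rt(\A,1)$.

A word \emph{separates} two states if it is defined on exactly one of them. States $p,q$ that no word separates are \emph{inseparable}, written $p\equiv q$. In that case, for every word $u$, the states $p\cdot u$ and $q\cdot u$ are both undefined or again inseparable.

For a complete DFA, $\M(w)$ is the $0/1$ matrix with entry $1$ at $(p,q)$ when $p\cdot w=q$, and $\chi(S)$ is the characteristic row vector of $S$. We use the standard \emph{ascending chain argument} (see, e.g., \cite{Kari}): if all vectors $\M(u)\nu$, for a fixed column vector $\nu$, lie in a space of dimension $e\ge1$, then they are spanned by those with $|u|\le e-1$.

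A \emph{prefix code} $X$ is a non-empty set of non-empty words, none of which is a proper prefix of another. For finite $X$, the states of the \emph{literal automaton} $\A_X$ are the proper prefixes of the words of $X$, and the empty word $\eps$ is the \emph{root}. For a letter $x$, we have $q\cdot x=qx$ if $qx$ is a state, and $q\cdot x=\eps$ if $qx\in X$; otherwise $q\cdot x$ is undefined.

We let $H$ be the greatest length of a word in $X$. Then $H\le n$, and each state can be mapped to the root by at most $H$ letters. A state is a \emph{tip} if it is not a proper prefix of another state, and $t$ denotes the number of tips. Every defined transition from a tip leads to the root. Every state is a prefix of a tip, so a set of pairwise prefix-incomparable states has at most $t$ elements.

Logarithms are binary unless a base is shown, and the constants in $\OO(\cdot)$ do not depend on the alphabet. Our bounds for codes are expressed through the function
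\[ \lambda(n)=\max_{t\in\{1,\dots,n\}}\Bigl(1-\frac tn\Bigr)\log t . \]

\begin{lemma}\label{lem:lambda}
The function $\lambda$ is non-decreasing, and $|\lambda(n)-(\log n-\log\log n)|\le2$ for $n\ge2$.
\end{lemma}
\begin{proof}
Monotonicity is clear. Put $L=\log n$ and $\mu=L-\log L$, so $\mu\ge L/3$. For $t=\lceil n/L\rceil$, we have $\log t\ge\mu$ and $(t/n)\log t\le2$. Hence $\lambda(n)\ge\mu-2$. Now write an arbitrary $t$ as $sn/L$, so that $\log t=\mu+\log s$. If $s\le1$, then $\log t\le\mu$. If $s>1$, then $(t/n)\log t\ge s/3$, and so $(1-t/n)\log t\le\mu+\log s-s/3\le\mu+1$.
\end{proof}

\section{Upper bounds}

\subsection{Fallback automaton}

We complete a partial DFA by letting each letter name a substitute, which is used where the letter itself is undefined.

\begin{definition}[Fallback automaton]
The \emph{fallback automaton} of a partial DFA $\A=(Q,\Sigma,\delta)$ is the complete DFA $\AFB$ with states $Q$, alphabet $\Sigma\times\Sigma$, and the action
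\[
q*(a,b)=\begin{cases}
q\cdot a&\text{if $q\cdot a$ is defined},\\
q\cdot b&\text{if $q\cdot a$ is undefined and $q\cdot b$ is defined},\\
q&\text{otherwise}.
\end{cases}
\]
\end{definition}

For $v=a_1\cdots a_m\in\Sigma^*$, let $\overline v=(a_1,a_1)\cdots(a_m,a_m)$. Then $q*\overline v=q\cdot v$ whenever the latter is defined. In particular, $\AFB$ is strongly connected if $\A$ is.

The letters $(a,a)$ alone form the fixing automaton of \cite{BFRS}. To see what the other letters add, let $a$ act on $\mathbb Z_n$ by $i\mapsto i+1$, and let $b$ be undefined on $0$ and fix all other states. This partial DFA is synchronizing, but both $(a,a)$ and $(b,b)$ are permutations. The letters $(a,a)$ and $(b,a)$, however, form the \Cerny{} automaton.

The next lemma extends \cite[Lemma~3.4]{BFRS} to the new letters.

\begin{lemma}\label{lem:simulation}
For every word $w$ over $\Sigma\times\Sigma$, there is $u\in\Sigma^*$ with $|u|\le|w|$ and $\emptyset\ne Q\cdot u\subseteq Q*w$.
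\end{lemma}
\begin{proof}
We use induction on $|w|$, the empty word being trivial. Suppose that $u$ works for $w$, put $T=Q\cdot u$, and consider a further letter $(a,b)$. If $T\cdot a\neq\emptyset$, take $ua$, as $T\cdot a\subseteq T*(a,b)$. If $T\cdot a=\emptyset$ and $T\cdot b\ne\emptyset$, take $ub$, as then $T\cdot b\subseteq T*(a,b)$. Otherwise $T*(a,b)=T$, and we keep $u$.
\end{proof}

\begin{theorem}\label{thm:fallback}
Let $\A$ be a strongly connected partial DFA. The minimal rank $r$ of a word in $\AFB$ equals the minimal non-zero rank of a word in $\A$, and
\[ \rt(\A,s)\le\rt(\AFB,s)\qquad\text{for all }s\ge r. \]
In particular, $\A$ is synchronizing if and only if $\AFB$ is, and then $\rt(\A)\le\rt(\AFB)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:simulation}, it suffices to show that every non-mortal word of $\A$ has rank at least $r$.

Call a set of the form $Q*w$ with exactly $r$ elements a \emph{minimal image}. Fix a word $z$ of rank $r$ in $\AFB$, and let $I=Q*z$. For every minimal image $J$ and every word $w$, the minimality of $r$ implies that $J*w$ is a minimal image and that $wz$ maps $J$ bijectively onto $I$.

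We claim that each letter $a\in\Sigma$ is defined in $\A$ either on all states of a minimal image $J$ or on none. Let
\[ U=\{q\in J\mid q\cdot a\text{ is undefined}\}. \]
Take any $b\in\Sigma$ and $v\in\Sigma^*$. The words $(a,a)\overline vz$ and $(a,b)\overline vz$ both map $J$ bijectively onto $I$, and they agree on $J\setminus U$. Hence they map $U$ onto the same set. On $U$, the letter $(a,a)$ acts as the identity and $(a,b)$ acts as $(b,b)$. Therefore $U*\overline vz=U*\overline{bv}z$. Induction on the length of $v$ now gives
\[ U*\overline vz=U*z\qquad\text{for all }v\in\Sigma^*. \]
Suppose that $U$ contains a state $p$, and let $q\in J$. Since $\A$ is strongly connected, $p\cdot v=q$ for some $v$. Then $q*z=p*\overline vz\in U*z$. As $z$ is injective on $J$, we get $q\in U$. So $U=J$, which proves the claim.

By the claim, $J\cdot a$ is either empty or equal to the minimal image $J*(a,a)$. It follows that $|I\cdot v|\in\{0,r\}$ for all $v\in\Sigma^*$. Now let $u$ be a word defined in $\A$ on some state $q$, and choose $v$ that maps a state of $I$ to $q$. Then $I\cdot vu$ is non-empty, so it is an $r$-element subset of $Q\cdot u$.
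\end{proof}

The automaton $\AFB$ can be written down in $\OO(|\Sigma|^2n)$ time. For a fixed alphabet, this is a linear-time reduction of the synchronizability problem to the complete case, compared with $\OO(n\log n)$ time in \cite[Theorem~3.13]{BFRS}.

\subsection{The \texorpdfstring{\Cerny{}}{Cerny} function}

A strongly connected complete DFA is also a strongly connected partial DFA. So Theorem~\ref{thm:fallback} shows that the two classes have the same worst case.

\begin{corollary}\label{cor:cerny}
For every $n$, we have $\CP(n)=\CS(n)\le\CC(n)$. More generally, for $1\le r\le n$, the largest value of $\rt(\A,r)$ over strongly connected $n$-state DFAs of minimal non-zero rank $r$ is the same for partial and for complete DFAs.
\end{corollary}

The folklore reduction of complete DFAs to strongly connected ones lets us recover $\CC$ from $\CP$ exactly. We use the following result of Rystsov \cite{Rystsov97}: for every $j\ge0$, there is a synchronizing complete DFA with $j+1$ states and reset threshold $\binom{j+1}2$ that has a \emph{sink}, a state fixed by all letters.

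\begin{proposition}\label{pro:formula}
For every $n$,
\[ \CC(n)=\max_{1\le m\le n}\left(\CP(m)+\binom{n-m+1}2\right). \]
Consequently, $\CP(n)=\CC(n)$ for infinitely many $n$, and the \Cerny{} conjecture holds if and only if $\CP(n)=(n-1)^2$ for all $n$.
\end{proposition}
\begin{proof}
A synchronizing complete DFA has a strongly connected component $Q_0$ that is closed under all letters and reachable from all states. Let $m=|Q_0|$ and $j=n-m$. If the current image has $i\ge1$ states outside $Q_0$, then a shortest path from these states to $Q_0$ has length at most $j-i+1$, and its label decreases $i$. So $\binom{j+1}2$ letters suffice to map $Q$ into $Q_0$, and $\CP(m)$ more suffice to reset the DFA.

Conversely, by Corollary~\ref{cor:cerny}, there is a complete $m$-state DFA with reset threshold $\CP(m)$. Identify one of its states with the sink of Rystsov's DFA with $j+1$ states. Keep the alphabets disjoint, and let each letter fix the states outside its own automaton. The result is synchronizing, and each of its reset words projects onto a reset word of each part. This proves the formula.

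Let $m$ attain the maximum for a given $n$. Then $\CP(m)=\CC(m)$. Otherwise we would have $\CP(m)<\CP(m')+\binom{m-m'+1}2$ for some $m'<m$, and $m'$ would give a larger value for $n$, since $j\mapsto\binom{j+1}2$ is superadditive. Moreover, $m$ tends to infinity with $n$, because $\CP(m)\ge(n-1)^2-\binom n2$. The last statement follows from the inequality $(m-1)^2+\binom{j+1}2\le(m+j-1)^2$ and the strong connectivity of the \Cerny{} automata.
\end{proof}

\subsection{Extension through a transitive group}\label{sec:extension}

We turn to the tools for prefix codes. The extension method builds a reset word from right to left by enlarging a preimage. If some words act as a transitive group, then averaging over the group converts any change in the size of a preimage into an increase; see \cite{Rystsov95,Steinberg}, \cite[Section~9]{ACS}, and \cite{Zhu}. Averaging over the whole group costs its diameter. The following lemma replaces the diameter with a polynomial. Maps are composed from left to right.

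\begin{lemma}\label{lem:averaging}
Let $S$ be a set of size $d\ge2$. For all $p,q\in S$, let $\sigma_{p,q}$ be a permutation of $S$ that maps $p$ to $q$, where each $\sigma_{p,p}$ is the identity. Let $f\colon S\to S$ and $K\subseteq S$ satisfy $|f^{-1}(K)|\ne|K|$. Then $|(fg)^{-1}(K)|>|K|$ for some product $g$ of at most $3d^3$ of these permutations.
\end{lemma}
\begin{proof}
Let $v$ be the row vector with entries $v(q)=|f^{-1}(q)|-1$. They sum to zero, and $\|v\|_1\le2d$. For a product $g$ of the given permutations, consider the integer
\[ \xi(g)=v\,\M(g)\,\chi(K)^{\mathsf T}=|(fg)^{-1}(K)|-|K|. \]
Let $V$ be the span of all vectors $\M(g)\chi(K)^{\mathsf T}$. By the ascending chain argument and padding with identities, products of exactly $d$ factors suffice to span $V$. Each $\M(g)$ is invertible and maps $V$ into $V$, hence onto $V$. Also, $v$ is not orthogonal to $V$, since $\xi(\mathrm{id})\ne0$. So for every product $g'$, there is a product $g''$ of $d$ factors with $\xi(g'g'')\ne0$.

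Let $g$ be a product of $2d^3+d$ factors $\sigma_{p,q}$, with the pairs $(p,q)$ chosen independently and uniformly. Conditioning on the first $2d^3$ factors shows that $\xi(g)\ne0$ with probability at least $d^{-2d}$. If $\xi(g)$ were never positive, we would have $\mathbb E\,\xi(g)\le-d^{-2d}$.

On the other hand, $\mathbb E\,\xi(g)=vD^{2d^3+d}\chi(K)^{\mathsf T}$, where $D$ is the average of the $d^2$ matrices $\M(\sigma_{p,q})$. All entries of $D$ are at least $d^{-2}$. Thus $D=d^{-2}E+(1-1/d)D'$, where $E$ is the all-ones matrix and $D'$ is row stochastic. If a row vector $x$ has sum zero, then so does $xD$, and $\|xD\|_1=(1-1/d)\|xD'\|_1\le(1-1/d)\|x\|_1$. Therefore
\[ |\mathbb E\,\xi(g)|\le2d\,e^{-2d^2}<d^{-2d}, \]
where we used $\ln2+(2d+1)\ln d\le\ln2+(2d+1)(d-1)<2d^2$. Hence $\xi(g)>0$ for some outcome.
\end{proof}

A literal automaton need not have any permutation letters. We find a suitable group inside an induced automaton in the sense of \cite{BS}. In contrast with \cite{BS,BFRS}, we build the induced automaton from very short words only, so it need not be synchronizing.

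\begin{theorem}\label{thm:extension}
Let $\A$ be a synchronizing complete DFA, and let $w$ be a word of rank $r$ and length at most $\ell$. Suppose that:
\begin{enumerate}
\item[(a)] some state $\rho$ can be reached from every state by a word of length at most $\ell$;
\item[(b)] for every row vector $\alpha$ and column vector $\nu$, if $\alpha\M(uw)\nu\ne0$ for some word $u$, then this holds for some $u$ of length at most $N$.
\end{enumerate}
Then $\rt(\A)\le(r-1)N+15\ell r^7$.
\end{theorem}
\begin{proof}
We construct a set $S$ that is permuted transitively by short words, and then extend subsets of $S$.

\paragraph*{The set.}
Let $R=Q\cdot w$. A \emph{block} is a word $uw$ with $|u|\le\ell$. Blocks have length at most $2\ell$ and map $R$ into $R$. Let $R_0\subseteq R$ be the set of states reachable from $\rho\cdot w$ by products of blocks. By (a), each state is mapped to $\rho\cdot w$ by some block. So $R_0$ is closed and strongly connected under the action of blocks.

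Using at most $r$ blocks, map $R$ into $R_0$, one state at a time. Then, as long as some product of blocks merges two states of the current image, apply such a product with the fewest blocks. It has at most $\binom r2$ blocks, and this happens at most $r-1$ times. Altogether, we get a product $z$ of at most $r^3$ blocks such that $S=R\cdot z$ lies in $R_0$ and every product of blocks is injective on $S$. Consequently, $yz$ permutes $S$ for every product of blocks $y$, including the empty one. We have $Q\cdot wz=S$ and $|wz|\le3\ell r^3$. Let $d=|S|\le r$. If $d=1$, we are done, so assume that $d\ge2$.

\paragraph*{The group.}
Let $p,q\in S$ be distinct, and let $q'\in S$ satisfy $q'\cdot z=q$. Some product $y$ of fewer than $r$ blocks maps $p$ to $q'$. The word $yz$ has length at most $4\ell r^3$ and acts on $S$ as a permutation $\sigma_{p,q}$ mapping $p$ to $q$. For $\sigma_{p,p}$, we use the empty word.

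\paragraph*{The extension.}
Let $K$ be a non-empty proper subset of $S$, and let $\mathbf 1$ be the all-ones column vector. For every word $u$,
\[ \chi(S)\,\M(uw)\,\M(z)\Bigl(\chi(K)^{\mathsf T}-\frac{|K|}d\mathbf 1\Bigr)=|\{p\in S\mid p\cdot uwz\in K\}|-|K|. \]
This is non-zero when $u$ is a reset word, since the set on the right is then $\emptyset$ or $S$. By (b), it is non-zero for some $u$ with $|u|\le N$. Apply Lemma~\ref{lem:averaging} to the action of $uwz$ on $S$. It gives a word $g$ of length at most $12\ell r^6$ such that $uwzg$ maps more than $|K|$ states of $S$ into $K$. The length of $uwzg$ is at most $N+15\ell r^6$.

Starting from a singleton $K_0\subseteq S$, we obtain in this way words $e_1,\dots,e_j$ and sets $K_i=\{p\in S\mid p\cdot e_i\in K_{i-1}\}$ of strictly increasing sizes, with $K_j=S$ and $j\le r-1$. Then $wz\,e_j\cdots e_1$ is a reset word of length at most
\[ 3\ell r^3+(r-1)(N+15\ell r^6)\le(r-1)N+15\ell r^7.\qedhere \]
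\end{proof}

\subsection{Maximal prefix codes}\label{sec:maximal}

In a complete literal automaton, both $r$ and $N$ can be bounded through the number of tips. Few tips give a small rank, and many tips give a small $N$. This trade-off produces the term $-n\log\log n$.

To get a bound in terms of $H$ as well, we use a theorem of Chadha \cite[Theorem~3.1]{Chadha}. It states that in a complete literal automaton with $H\ge2$, if $\nu$ is constant on the states of length $H-1$ and $\alpha\M(u)\nu\ne0$ for some $u$, then this holds for some $u$ with $|u|\le2H-3$. Our bounds in terms of $n$ do not depend on it.

\begin{theorem}\label{thm:maximal}
Let $X$ be a finite maximal prefix code over $k\ge2$ letters. If $\A_X$ is synchronizing and has $n\ge2$ states and $t$ tips, then
\[ \rt(\A_X)\le(\log_kt+3)\min\{n-t,\;2H-3\}+\OO(\log^8n). \]
In particular, $\rt(\A_X)\le n\lambda(n)+\OO(n)$.
\end{theorem}
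\begin{proof}
We check the assumptions of Theorem~\ref{thm:extension} for $\ell=\lceil\log_kn\rceil\ge1$. If no word of length at most $\ell$ mapped a state $q$ to the root, then all words $qu$ with $|u|\le\ell$ would be states. There are more than $n$ of them, so (a) holds with $\rho=\eps$.

Choose $w\in\Sigma^\ell$ uniformly at random. If the path labeled by $w$ from a state $q$ visits the root, then it ends at a suffix of $w$. Otherwise it ends at $qw$. So a state $p$ belongs to $Q\cdot w$ with probability at most $k^{-\min\{|p|,\ell\}}$. There are at most $\min\{k^i,t\}$ states of length $i$. Hence
\[ \mathbb E\,|Q\cdot w|\le nk^{-\ell}+\sum_{i\ge0}\min\{1,tk^{-i}\}\le1+(\log_kt+1)+2. \]
Fix a word $w$ of length $\ell$ and rank $r\le\log_kt+4$.

Every letter maps all tips to the root, and $w$ is non-empty. So all vectors $\M(uw)\nu$ are constant on the tips, and they lie in a space of dimension $n-t+1$. By the ascending chain argument, (b) holds with $N=n-t$. The states of length $H-1$ are tips, so Chadha's theorem, applied to $\M(w)\nu$, gives (b) with $N=2H-3$. Finally, $15\ell r^7=\OO(\log^8n)$.
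\end{proof}

\subsection{Words of small rank}\label{sec:rank}

For a non-maximal code, a uniformly random word may well be mortal. By \cite[Theorem~3.18]{BFRS}, there is still a non-mortal word of linear length and of rank at most $3\log n+\OO(1)$. We need a bound with leading coefficient $1$ that depends on $t$. We obtain it by running the filtering algorithm from that proof on a random input and estimating the expected size of the image.

\begin{theorem}\label{thm:rank}
Let $X$ be a finite prefix code with at least two words, and let $\A_X$ have $n$ states and $t$ tips. There is a non-mortal word of length at most $6H$ and rank at most
\[ \max\bigl\{\lceil\log t\rceil+6,\ \tfrac12\log n+1\bigr\}. \]
\end{theorem}
\begin{proof}
Let $\pi$ be the longest common prefix of the words of $X$. It is a state on which two distinct letters $a,b$ are defined. The proper prefixes of $\pi$ form the \emph{stem}, which may be empty. Exactly one letter is defined on each stem state, and all other states have $\pi$ as a prefix.

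\paragraph*{The random word.}
We choose letters $x_1,x_2,\dots$ and put $S_0=Q$ and $S_i=S_{i-1}\cdot x_i$. If $\pi\in S_{i-1}$, we call step $i$ a \emph{toss} and choose $x_i\in\{a,b\}$ by a fair coin. Otherwise, $x_i$ is the first letter, in a fixed order, that is defined on some state of $S_{i-1}$. All sets $S_i$ are non-empty.

A path from any state reaches $\pi$ within $H-1$ transitions, so every path of length $H$ has a transition leaving $\pi$. Hence, for $i\ge H$, every state of $S_i$ equals $\pi\cdot x_j\cdots x_i$ for some toss $j$ with $i-H<j\le i$. This gives
\begin{equation}\label{eq:window}
1\le|S_i|\le\text{the number of tosses among the steps }i-H+1,\dots,i.
\end{equation}
In particular, there are always infinitely many tosses.

\paragraph*{Laps.}
Consider the beginning of the process, or the moment just before the toss with a given number, and condition on all earlier tosses. From a state $q$ of the current set, follow the path labeled by the subsequent letters. Stop when the next letter is undefined, or right after a transition entering $\pi$. We call this path a \emph{lap}. It has three consecutive parts, each possibly empty: a \emph{descent}, made of transitions $p\to px$ outside the stem; one transition into the root; and transitions leaving stem states.

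The outcomes of the next $j$ tosses determine the word $y$ read up to and including the last of them. Different outcomes give prefix-incomparable words $y$. If the descent contains $j$ tosses, then $qy$ is a state. This holds for at most $t$ outcomes, so it has probability at most $t2^{-j}$. Next, a toss made while the path is in the stem yields an undefined letter with conditional probability at least $1/2$. So the third part contains at least $s$ tosses with probability at most $2^{-s}$.

Let $\omega=\lceil\log t\rceil$ and $s\ge1$. A lap with at least $\omega+2s$ tosses has at least $\omega+s$ of them in its descent or at least $s$ in its third part. Therefore
\begin{equation}\label{eq:tail}
\Pr(\text{the lap contains at least $\omega+2s$ tosses})\le2^{1-s}.
\end{equation}

\paragraph*{The expected rank.}
Let $m=\omega+2\lceil\log n\rceil+2$, and let $\tau$ be the step of the $m$-th toss. Each state of $S_\tau$ is the end of a path labeled by $x_1\cdots x_\tau$. If this path has no transition leaving $\pi$, then the lap that starts at its first state contains all $m$ tosses. By \eqref{eq:tail}, the expected number of initial states with such a lap is at most $1$. Otherwise, the last transition leaving $\pi$ is the toss with some number $m-j+1$, where $1\le j\le m$. Then the lap that starts from $\pi$ with this toss contains at least $j$ tosses.

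Each of these laps accounts for at most one state of $S_\tau$. We bound the probability by $1$ for $j\le\omega+3$, and by \eqref{eq:tail} for larger $j$, to get
\[ \mathbb E\,|S_\tau|\le1+(\omega+3)+2\sum_{s\ge2}2^{1-s}=\omega+6. \]

\paragraph*{The length.}
Fix an outcome with $|S_\tau|\le\omega+6$. If $\tau\le6H$, we take the word $x_1\cdots x_\tau$. Otherwise, the first $6H$ steps include at most $m-1\le3\log n+4$ tosses. Split these steps into six intervals of length $H$. One of them has at most $\frac12\log n+1$ tosses. If it ends at step $i$, then $x_1\cdots x_i$ is the required word by \eqref{eq:window}.
\end{proof}

\subsection{Arbitrary finite prefix codes}\label{sec:general}

After the word from Theorem~\ref{thm:rank}, we will remove states by separating words until the remaining ones are inseparable. As before, many tips make these steps shorter.

\begin{lemma}\label{lem:separation}
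Suppose that $\A_X$ has $n$ states, $t$ tips, and $\kappa$ inseparability classes. Any two separable states are separated by a word of length at most $\min\{\kappa-1,\;n-t+1\}$.
\end{lemma}
\begin{proof}
As in \cite[Lemma~3.1]{BFRS}, write $p\equiv_iq$ if no word of length at most $i$ separates $p$ and $q$. We have $p\equiv_{i+1}q$ exactly when each letter is undefined on both states or maps them to $\equiv_i$-equivalent states. So the number of classes strictly increases with $i$ until $\equiv_i$ equals $\equiv$. This gives the bound $\kappa-1$.

Let $s$ be the number of classes of $\equiv_1$. Two tips in the same such class have identical outgoing transitions, so they are inseparable. Hence $\kappa\le s+n-t$, and at most $n-t$ strict increases follow $\equiv_1$.
\end{proof}

The inseparable states are then synchronized as in a maximal code. In the language of the composition of codes \cite{BPR}, the next lemma writes $X$ as $Y\circ Z$ with $Y$ maximal.

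\begin{lemma}\label{lem:decomposition}
Let $X$ be a finite prefix code with at least two words, let $C$ be the inseparability class of the root of $\A_X$, and let $m=n/|C|$. Then $\A_X$ has at most $m$ inseparability classes. Moreover, there is a set $Z$ of at least two words, each of length at most $m$, whose action on $C$ is the literal automaton $\A_Y$ of a finite maximal prefix code $Y$ over the alphabet $Z$. If $\A_X$ is synchronizing, then so is $\A_Y$.
\end{lemma}
\begin{proof}
Let $Z$ consist of the non-empty words $z$ such that $\eps\cdot z\in C$ and no non-empty proper prefix of $z$ has this property. Then $Z$ is a prefix code. The path from the root labeled by $z\in Z$ does not return to the root before its end. So $z$ is a prefix of a word of $X$, and $Z$ is finite. Let $P$ be the set of proper prefixes of the words of $Z$.

For $c\in C$ and any word $u$, inseparability implies that $c\cdot u\in C$ if and only if $\eps\cdot u\in C$. Cutting a path at its visits to $C$, we see that both conditions are equivalent to $u\in Z^*$. Thus $C=Q\cap Z^*$ and $X\subseteq Z^*$. A prefix code with two words cannot consist of powers of one word, so $|Z|\ge2$.

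Let $c\in C$ and $p\in P$. The path from $c$ labeled by $p$ exists and does not return to $C$. In particular, none of its transitions enters the root, so $cp$ is a state. Conversely, each state is a prefix of a word of $Z^*$. Hence it has a unique factorization $cp$ with $c\in Z^*$ and $p\in P$, and then $c\in C$. It follows that $|P|=m$, and so the words of $Z$ have length at most $m$. Since $cp=c\cdot p\equiv\eps\cdot p=p$, there are at most $m$ inseparability classes.

Let $Y$ be the set $X$, read as a set of words over $Z$. It is a finite prefix code, and its proper prefixes are the elements of $C$. For $c\in C$ and $z\in Z$, either $cz\in C$ and $c\cdot z=cz$, or $cz\in X$ and $c\cdot z=\eps$. So the action of $Z$ on $C$ is $\A_Y$, and this automaton is complete. Finally, if $u$ is a reset word for $\A_X$, choose $v,v'$ with $\eps\cdot vuv'=\eps$. Then $vuv'$ belongs to $Z^*$ and maps $C$ to a single state.
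\end{proof}

\begin{theorem}\label{thm:upper}
Every synchronizing literal automaton $\A_X$ with $n\ge2$ states satisfies
\[ \rt(\A_X)\le n\log n-n\log\log n+\OO(n). \]
\end{theorem}
\begin{proof}
If $|X|=1$, then $\rt(\A_X)\le n/2$ by \cite[Proposition~3.17]{BFRS}. Assume that $|X|\ge2$, and let $C$ be the inseparability class of the root. By Lemma~\ref{lem:lambda}, it suffices to prove the bound $n\lambda(n)+\OO(n)$.

First apply the word from Theorem~\ref{thm:rank}, and let $r$ be its rank. Note that $r-1\le\log n+6$. While the current image has two separable states, apply a shortest word separating them. The image shrinks and stays non-empty, so this happens at most $r-1$ times. Next, map one state of the image to the root, using at most $H$ letters. The image is now a non-empty subset of $C$. Finally, apply a shortest reset word of the automaton $\A_Y$ from Lemma~\ref{lem:decomposition}. By Theorem~\ref{thm:maximal}, it consists of at most $|C|\lambda(|C|)+\OO(|C|)$ words of $Z$, each of length at most $n/|C|$. Together with Lemma~\ref{lem:separation}, this gives
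\[ \rt(\A_X)\le(r-1)\min\Bigl\{\frac n{|C|},\;n-t+1\Bigr\}+n\lambda(|C|)+\OO(n). \]
We bound the first two terms in three cases.

\textit{(Case 1)} $|C|=1$. The second term is zero. By Theorem~\ref{thm:rank}, the first is at most the larger of $(\log t+6)(n-t+1)$ and $\frac12n\log n$. Both are at most $n\lambda(n)+\OO(n)$.

\textit{(Case 2)} $2\le|C|<\log n$. The two terms sum to at most $\frac12n(\log n+6)+n\log\log n$, which is at most $n\lambda(n)+\OO(n)$.

\textit{(Case 3)} $|C|\ge\log n$. The first term is at most $7n$, and the second is at most $n\lambda(n)$.
\end{proof}

\section{Lower bounds for literal automata}\label{sec:lower}

Two parsings of a text can meet only where one codeword is a suffix of another. We construct a code that has $d$ simultaneous parsings and only one such pair of codewords, one of which is very long.

Start with the uniform code $\{a,b\}^d$. Replace $a^d$ and $a^{d-1}b$ with $a^{d-1}$, and replace $ba^{d-1}$ with the set $ba^{d-1}a^*b$. This is an instance of the classical internal transformation of bifix codes \cite[Chapter~6]{BPR}. The resulting tree has a single infinite branch, which we cut off.

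\begin{definition}[Truncated bifix code]
For $d\ge3$ and $h\ge d+1$, let
\[ X_{d,h}=\{a^{d-1}\}\cup\bigl(\{a,b\}^d\setminus\{a^d,a^{d-1}b,ba^{d-1}\}\bigr)\cup\{ba^jb\mid d-1\le j<h\}\cup\{ba^h\}. \]
\end{definition}

This is a prefix code. Its proper prefixes are the words of length at most $d-1$ other than $a^{d-1}$, and the words $ba^j$ with $d-1\le j<h$. Both letters are defined on each of them, so the code is maximal. The literal automaton has
\[ n=2^d+h-d-1 \]
states. The non-maximal code $X_{d,h}\setminus\{ba^h\}$ has the same proper prefixes.

\begin{proposition}\label{pro:lower}
The literal automata of $X_{d,h}$ and of $X_{d,h}\setminus\{ba^h\}$ are synchronizing, and their reset thresholds are at least $(d-1)(h+1)-1$.
\end{proposition}
\begin{proof}
Let $B=\{\eps,b,\dots,b^{d-1}\}$. We first consider $X=X_{d,h}$.

\paragraph*{Synchronizability.}
The letter $b$ acts on $B$ as a $d$-cycle, and $b^d$ maps every state into $B$. For $d-1\le j\le h$, let $f_j\colon B\to B$ be the action of $a^jb^d$.

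Under powers of $a$, the states $\eps,b^{d-1},b^{d-2},\dots,b^2$ first reach the root after $0,1,\dots,d-2$ letters, respectively. They then follow the cycle $\{a^e\mid0\le e\le d-2\}$. So $a^j$ maps $B\setminus\{b\}$ bijectively onto this cycle, and increasing $j$ by one rotates the result by one position. Furthermore, $a^e\cdot b^d=b^e$. The remaining state $b$ is mapped by $f_j$ to $b^{d-1}$ if $j<h$, and to $\eps$ if $j=h$.

Hence $f_{d-1}$ and $f_d$ are permutations, and $f_{d-1}^{-1}f_d$ fixes $b^{d-1}$ and permutes the other states of $B$ in a single cycle. Together with the action of $b$, they generate a $2$-transitive group on $B$. As this group is finite, all its elements are actions of words. Since $f_h$ is not injective, any two states of $B$ can be merged by a word that maps $B$ into $B$. So $\A_X$ is synchronizing.

\paragraph*{Length.}
The only pair of codewords in which one is a proper suffix of the other is $a^{d-1}$, $ba^h$. Indeed, $ba^h$ is the only longer codeword that ends with $a^{d-1}$. The codewords of length greater than $d$ end with $a^d$ or $a^{d-1}b$, which are not codewords. Finally, these long codewords begin with $b$ and have no other $b$ before their last letter, so none is a proper suffix of another.

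For every word $u$, all states of $B\cdot u$ are suffixes of $b^{d-1}u$. Suppose that a letter $x$ merges two distinct states $p,q\in B\cdot u$. Then $px$ and $qx$ are distinct codewords, and both are suffixes of $b^{d-1}ux$. So $\{px,qx\}=\{a^{d-1},ba^h\}$. Thus a letter decreases the size of the image of $B$ by at most one, and does so only when it completes an occurrence of $ba^h$.

It follows that, for a reset word $w$, the word $b^{d-1}w$ has at least $d-1$ occurrences of $ba^h$. They cannot overlap, and at most one of their letters lies outside $w$. Hence $|w|\ge(d-1)(h+1)-1$.

\paragraph*{The non-maximal code.}
Removing $ba^h$ only makes the letter $a$ undefined on $ba^{h-1}$. Now $a^hb^d$ is undefined on $b$ and maps the rest of $B$ injectively into $B$. Combined with powers of $b$, it removes the states of $B$ one at a time, so the automaton is synchronizing. No two states of an image of $B$ can be merged any more. A state of such an image is lost only when $ba^{h-1}$ reads $a$, which again completes an occurrence of $ba^h$. So the same lower bound holds.
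\end{proof}

For $d=3$, the bound is $2n-7$, the value obtained by Biskup and Plandowski \cite{BP} for odd $n$. For $d=4$, it is $3n-31$, which exceeds $2n-5$ only from $n=27$ on. Letting $d$ grow with $n$ matches Theorem~\ref{thm:upper}.

\begin{theorem}\label{thm:tight}
The largest reset threshold of a synchronizing $n$-state literal automaton of a finite prefix code is
\[ \LL(n)=n\log n-n\log\log n+\OO(n). \]
The same estimate holds within the class of binary maximal codes and within the class of binary non-maximal codes.
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{thm:upper}. For large $n$, put $d=\lfloor\log n-\log\log n\rfloor$ and $h=n-2^d+d+1$. Then $d\ge3$, $h\ge d+1$, and $h\ge n-n/\log n$. Both automata from Proposition~\ref{pro:lower} have exactly $n$ states and reset threshold at least
\[ (d-1)h\ge(\log n-\log\log n-2)\Bigl(n-\frac n{\log n}\Bigr)\ge n\log n-n\log\log n-3n.\qedhere \]
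\end{proof}

The same codes show that the dependence on $H$ in Theorem~\ref{thm:maximal} is optimal up to a constant factor, unless $H$ is very small.

\begin{corollary}
For large $n$ and $\log^7n\le H\le n$, consider the binary maximal prefix codes with words of length at most $H$ whose literal automata are synchronizing and have at most $n$ states. Their largest reset threshold is $\Theta(H\log n)$.
\end{corollary}
\begin{proof}
The upper bound follows from Theorem~\ref{thm:maximal}. For the lower bound, use Proposition~\ref{pro:lower} with $d=\lfloor\log n\rfloor-1$ and $h=\lfloor H/2\rfloor$.
\end{proof}

\end{document}
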